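\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\ee}{\mathbf e}
\newcommand{\ct}{\cdot_\theta}
\newcommand{\pth}{\pi_\theta}
\newcommand{\hs}{\hat\sigma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title[Symplectic leaves in twisted conjugacy classes]
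{On the symplectic leaves of a Poisson structure on twisted conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be an automorphism of a connected complex semisimple group $G$,
and let $\pth$ be the Poisson structure on $G$ attached to it by J.-H. Lu.
Lu showed that the torus orbits of symplectic leaves of $\pth$ are the
non-empty intersections $C\cap BwB_-$, with $C$ a $\theta$-twisted conjugacy
class. We determine the symplectic leaves themselves, for all $G$, $\theta$,
$C$ and $w$. They are the level sets of explicit square roots of Casimir
functions. The square roots that occur are read off from a Bruhat chain
starting at $w$ and from one lattice $K_C$ attached to $C$, which we compute.
In particular, we obtain the stabilizer of every leaf in the maximal torus,
and the number of connected components of the intersection of any twisted
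conjugacy class with any orbit of the dual Poisson Lie group.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $G$ be a connected complex semisimple Lie group, with opposite Borel
subgroups $B$ and $B_-$, maximal torus $T=B\cap B_-$ and Weyl group $W$. An
automorphism $\theta$ of $G$ gives the action
\[
y\ct g=yg\,\theta(y)^{-1},\qquad y,g\in G,
\]
whose orbits are the $\theta$-twisted conjugacy classes. Lu \cite{Lu} defined
a $T$-invariant Poisson structure $\pth$ on $G$ for which these classes are
Poisson submanifolds; the case $\theta={\rm Id}$ had been studied by Evens and
Lu \cite{EL}. The main theorem of \cite{Lu} identifies the $T$-orbits of
symplectic leaves, or $T$-leaves, of $\pth$ and gives the dimensions of the
symplectic leaves.

The leaves themselves are described in \cite{EL,Lu} only as the connected
components of the intersections of twisted conjugacy classes with orbits of
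the dual Poisson Lie group $G^*$. Such an intersection can be disconnected,
already for $SL_3$ \cite[\S 2.3]{EL}. The general theory of Lu and Mouquin
\cite{LM} gives the Lie algebra of the stabilizer of a leaf in $T$, which does
not detect the components. The same disconnectedness is met by Song and Zhang
\cite{SZ} in their study of quantum symmetric pairs at roots of unity.

The closest earlier results are the following. De Concini, Kac and Procesi
\cite{DKP} found the symplectic leaves of $G^*$, which is a covering of the
open cell $BB_-$ for $\theta={\rm Id}$. Kogan and Zelevinsky \cite{KZ} found
those of the standard Poisson Lie group, which is the smallest twisted class
of $G\times G$ for the exchange of the factors. Lu, Mouquin and Yu
\cite[Appendix D]{LMY} did the same for several series of Poisson varieties
built from products of flag varieties. In this paper we determine all the
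symplectic leaves of $\pth$, for every $G$ and every $\theta$.

\subsection{Statement of results}
Until \S\ref{sec-arb} we assume that $\theta$ preserves $B$ and $T$, and that
$\theta={\rm Id}$ if $\theta$ is inner. Let $N,N_-$ be the unipotent radicals
of $B,B_-$, let $\Gamma$ be the set of simple roots, and let $\h$ be the Lie
algebra of $T$. Write $X^*$ for the character lattice of $T$. The cocharacter
lattice $X_*=\pi_1(T)$ is the kernel of $\ee:\h\to T$,
$\ee(a)=\exp(2\pi i a)$. It contains the coroot lattice $Q^\vee$.

For $w\in W$ choose a representative $\dot w$, and define
\[
\tau_w:BwB_-\to T,\qquad \tau_w(nh\dot w n_-)=h
\quad(n\in N,\ h\in T,\ n_-\in N_-).
\]
For $\lambda\in X^*$ put $\tau_w^\lambda=\lambda\circ\tau_w$. Let $C$ be a
$\theta$-twisted conjugacy class, and let $m=m_C\in W$ be the element for
which $C\cap BmB$ is dense in $C$. By \cite[Theorem 1.1]{Lu}, the $T$-leaves
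in $C$ are the varieties $C_w=C\cap BwB_-$ with $w\le m$. Set
\[
K_C=(\tau_m)_*\,\pi_1(C_m)\subset X_* .
\]
Given $w\le m$, choose a saturated Bruhat chain $w=u_0<u_1<\dots<u_p=m$, write
$u_j=s_{\beta_j}u_{j-1}$, and set
\begin{align*}
K_{C,w}&=K_C+\ZZ\beta_1^\vee+\dots+\ZZ\beta_p^\vee,\\
\Lambda_{C,w}&=\{\lambda\in X^*:\ w\theta(\lambda)=-\lambda,\ \
\lambda(K_{C,w})\subset 2\ZZ\}.
\end{align*}

\begin{theorem}\label{th-leaves}
Let $C$ be any $\theta$-twisted conjugacy class and let $w\le m_C$.

1) One has $K_{C,w}=(\tau_w)_*\pi_1(C_w)$. In particular, $K_{C,w}$ does not
depend on the chain.

2) Let $\lambda_1,\dots,\lambda_d$ be a basis of $\Lambda_{C,w}$. There are
regular functions $f_i$ on $C_w$ with $f_i^2=\tau_w^{\lambda_i}$, and the
symplectic leaves of $\pth$ in $C_w$ are exactly the fibers of the surjective
map
\[
(f_1,\dots,f_d):C_w\longrightarrow(\CC^\times)^d .
\]
The stabilizer in $T$ of each of these leaves is $\bigcap_i\ker\lambda_i$.

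3) The number of connected components of the intersection of $C$ with a
$G^*$-orbit in $BwB_-$ is the order of the elementary abelian $2$-group
\[
X_*\big/\big(K_{C,w}+X_*\cap(1+w\theta)\h\big).
\]
\end{theorem}

It remains to find $K_C$, and most of the paper is devoted to this. Put
\[
\sigma=m_C\theta,\qquad J=\{\alpha\in\Gamma:\sigma(\alpha)=\alpha\}.
\]
Call $G$ \emph{$\theta$-simple} if $\theta$ permutes its simple factors
transitively. We use the coordinates and the numbering of Bourbaki; in type
$D_4$, an involution of the diagram is taken to fix $\alpha_1$. Suppose that
$G$ is $SL_n$, $Sp_{2n}$ or $Spin_{2n}$ and that, for $g\in C$, the
automorphism $\Ad_g\theta$ of the Lie algebra is conjugation by an element $y$
of $GL_n$, $Sp_{2n}$ or $O_{2n}$ respectively. Such a $y$ is unique up to a
scalar. We then choose it so that $\rk(y-1)$ is minimal, and we denote this
rank by $r(C)$.

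\begin{theorem}\label{th-K}
1) If $C$ is spherical, then $K_C=(1-\sigma)\,\ee^{-1}(T_g)$, where $T_g$ is
the stabilizer in $T$ of any $g\in C_m$.

2) Let $G$ be simply connected and $\theta$-simple, and let $C$ be
non-spherical. Then
\[
K_C=\{a\in Q^\vee:\ \alpha(a)=0\text{ for all }\alpha\in J\},
\]
except in the following five cases.
\begin{enumerate}
\item[(a)] $G=SL_n$, $\theta={\rm Id}$ and $r(C)=k<n/2$. Then
$K_C=\{a\in Q^\vee: a_{k+1}=\dots=a_{n-k}=0\}$.
\item[(b)] $G=Sp_{2n}$, $n\ge3$, $r(C)=k\le n$, and all Jordan blocks of $y$
with eigenvalue $1$ have odd size. Then
$K_C=\{a\in\ZZ^k\times\{0\}: \sum a_i\text{ is even}\}$.
\item[(c)] $G=Spin_{2n}$, $n\ge4$, and $r(C)=n-1$. Then
$K_C=\{a\in Q^\vee: a_n=0\}$.
\item[(d)] $G=E_6$, $\theta={\rm Id}$ and $\dim C=42$. Then
$K_C=\{a\in Q^\vee: w_0(a)=-a\}$, where $w_0$ is the longest element of $W$.
\item[(e)] $G=F_4$, and $C$ contains a regular element with eigenvalue $1$ of
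the subgroup $SL_3$ given by the two short simple roots. Then $K_C$ is spanned
by the coroots of the short roots, and has index $4$ in $Q^\vee$.
\end{enumerate}
\end{theorem}

Every $g\in C_m$ has the form $nh\dot m$ with $n\in N$ and $h\in T$, and $T_g$
is the centralizer of $n$ in $T^\sigma$. For spherical classes and
$\theta={\rm Id}$, these groups were computed by Costantini \cite{Co}.
Proposition \ref{pr-isogeny} deduces $K_C$ for an arbitrary $G$ from Theorem
\ref{th-K}. Since $J$ is empty when $m_C=w_0$, the two theorems give the
following.

\begin{corollary}\label{co-conn}
Let $G$ be simply connected and $\theta$-simple. Let $C$ be a non-spherical
class that meets $Bw_0B$ and is not one of {\rm(a)--(e)}. Then the
intersection of $C$ with any $G^*$-orbit is a single symplectic leaf.
\end{corollary}

Theorem \ref{th-leaves} is proved in \S\ref{sec-leaves}, and Theorem
\ref{th-K} in \S\ref{sec-K} and \S\ref{sec-nonsph}. In \S\ref{sec-ex} we count
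the components for all conjugacy classes of $SL_n$, and we find the symplectic
leaves of the Drinfeld double.

\section{The Poisson structure $\pth$ and its $T$-leaves}

Let $\g,\fb,\fb_-,\n,\n_-$ be the Lie algebras of $G,B,B_-,N,N_-$. Let
$\langle\,,\rangle$ be the Killing form, and let $\lambda^\#\in\h$ be the
vector dual to $\lambda\in\h^*$. For each root $\alpha$ let
$x_\alpha(z)=\exp(zE_\alpha)$, where $[E_\alpha,E_{-\alpha}]=\alpha^\vee$. For
$I\subset\Gamma$, let $\Delta_I^+$ be the set of positive roots spanned by
$I$, and let $w_I$ be the longest element of the corresponding Weyl group.

The group $G\times G$ acts on $G$ by $(g_1,g_2)\cdot g=g_1g\theta(g_2)^{-1}$.
It contains
\[
G^*=\{(nh,n_-h^{-1}):n\in N,\ n_-\in N_-,\ h\in T\}.
\]
The Lie algebra of $G^*$ and the diagonal form a Lagrangian splitting of
$\g\oplus\g$, and $\pth$ is the image of its $r$-matrix under this action
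\cite[\S2.2]{Lu}. We use only the following known facts. In them
$\delta=-w_0\theta$, which is an automorphism of the Dynkin diagram.

\begin{enumerate}
\item[(F1)] For $w\le m$, the intersection $C_w=C\cap BwB_-$ is transversal,
non-empty and irreducible, of dimension $\dim C-l(w)$
\cite[Proposition 3.1, Lemma 3.3]{Lu}.
\item[(F2)] Let $T_{w\theta}=\ee((1+w\theta)\h)$. The intersections of $C$
with the $G^*$-orbits in $BwB_-$ are the fibers of the map
$C_w\to T/T_{w\theta}$ induced by $\tau_w$. Their connected components are the
symplectic leaves in $C_w$, and have dimension
$\dim C-l(w)-\dim\ker(1+w\theta)$ \cite[\S3.2]{Lu}.
\item[(F3)] $C_m=C\cap B\dot m$ \cite[Remark 4.6]{Lu}.
\item[(F4)] $\dim C\ge l(m)+\rk(1-\sigma)$, with equality if and only if $C$
is spherical, that is, has an open $B$-orbit (\cite{CCC,Lu-dim}; see
\cite[\S5.1]{Lu}).
\item[(F5)] One has $m=w_0w_J=w_Jw_0$, and $\delta$ agrees with $-w_J$ on $J$.
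If $\alpha$ is an isolated node of $J$, then every $\delta$-fixed neighbor of
$\alpha$ with the same length as $\alpha$ has a second neighbor in $J$
\cite[Lemmas 3.2 and 3.6]{Lu-dim}.
\end{enumerate}

The two sides of the inequality in (F4) have the same parity. Indeed,
symplectic leaves have even dimension, and $\rk(1-\sigma)-\dim\ker(1+\sigma)$
is the number of non-real eigenvalues of $\sigma$.

\section{Symplectic leaves of $\pth$}\label{sec-leaves}

\subsection{A product decomposition}
The cell $BwB_-$ lies in the open set $O_w=BN_-\dot w$, and we extend $\tau_w$
to $O_w$ by $\tau_w(nhn_-\dot w)=h$. Let
\[
U_w=\dot w^{-1}N_-\dot w,\qquad U_w^+=U_w\cap N,\qquad U_w^-=U_w\cap N_- .
\]
There are unique factorizations $O_w=B\dot wU_w$, $BwB_-=B\dot wU_w^-$ and
$U_w=U_w^-U_w^+=U_w^+U_w^-$. The next statement is an analogue, for twisted
conjugacy classes, of the product decompositions of charts in flag varieties
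due to Kazhdan--Lusztig \cite{KL} and Knutson--Woo--Yong \cite{KWY}.

\begin{proposition}\label{pr-product}
For $w\le m$ there is an isomorphism $\phi:C_w\times U_w^+\to C\cap O_w$ such
that
\[
\phi(g,u)\in N\ct g,\qquad \tau_w(\phi(g,u))=\tau_w(g),\qquad
\phi(g,u)\in N\,\tau_w(g)\,\dot w\,u\,N_- .
\]
\end{proposition}

\begin{proof}
Let $\phi_0(g,u)=\theta^{-1}(u)^{-1}gu$, which lies in $N\ct g$. An element of
$C\cap O_w$ is uniquely of the form $g'u$ with $g'\in BwB_-$ and $u\in U_w^+$,
and $g'u\mapsto(\theta^{-1}(u)g',u)$ is inverse to $\phi_0$. So $\phi_0$ is an
isomorphism with the first two properties.

Write $g=b\dot wu_-$ and $u_-u=u'u_-'$, with $b\in B$, $u_-,u_-'\in U_w^-$ and
$u'\in U_w^+$. The map $u\mapsto u'$ is the action of $u_-$ on
$U_w/U_w^-\cong U_w^+$, so $(g,u)\mapsto(g,u')$ is an automorphism of
$C_w\times U_w^+$. Define $\phi$ by $\phi(g,u')=\phi_0(g,u)$. This element
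lies in $Nb\dot wu'u_-'$, which is the third property.
\end{proof}

\begin{lemma}\label{le-cover}
Let $v<w\le m$, with $l(w)=l(v)+1$ and $w=s_\beta v$. Then
\[
(\tau_v)_*\pi_1(C_v)=(\tau_w)_*\pi_1(C_w)+\ZZ\beta^\vee .
\]
\end{lemma}

\begin{proof}
The variety $R=\{u\in U_w^+:\dot wu\in BvB_-\}$ is isomorphic to the open
Richardson variety $B\backslash(BwB\cap BvB_-)$, so it is an irreducible curve
\cite{De}. Take $\beta>0$, so that $w^{-1}\beta<0$, and let
$u(z)=\dot w^{-1}x_{-\beta}(z)\dot w\in U_w^+$. For $z\ne0$, the identity
\[
x_{-\beta}(z)=x_\beta(z^{-1})\,\beta^\vee(z)^{-1}\,\dot s_\beta\,
x_\beta(z^{-1})
\]
gives $\dot wu(z)\in N\beta^\vee(z)^{-1}t\dot vN_-$, with $t\in T$ independent
of $z$. Hence $R=u(\CC^\times)$.

By Proposition \ref{pr-product}, $\phi$ identifies $C_w\times\CC^\times$ with
$C_v\cap O_w$, and $\tau_v$ becomes the map
$(g,z)\mapsto\tau_w(g)\beta^\vee(z)^{-1}t$. As $C_v\cap O_w$ is a non-empty
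Zariski open subset of the smooth irreducible variety $C_v$, its fundamental
group maps onto $\pi_1(C_v)$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th-leaves}}
Part 1) follows by applying Lemma \ref{le-cover} along the chain. For $t\in T$
one has
\begin{equation}\label{eq-equiv}
\tau_w(t\ct g)=t\cdot w\theta(t)^{-1}\cdot\tau_w(g),
\end{equation}
so $(1-w\theta)X_*\subset K_{C,w}$. Let $\bar X$ and $\bar K$ be the images of
$X_*$ and $K_{C,w}$ in $\bar\h=\h/(1+w\theta)\h$. Since $1-w\theta$ acts as
$2$ on $\bar\h$, we have $2\bar X\subset\bar K\subset\bar X$. It follows that
the lattice dual to $\bar K$ is $\frac12\Lambda_{C,w}$.

Since $\lambda_i$ is even on $K_{C,w}$, the double cover of $C_w$ defined by
$f_i^2=\tau_w^{\lambda_i}$ is trivial. So $f_i$ exists as a regular function.
By \eqref{eq-equiv} and the connectedness of $T$, we have
$f_i(t\ct g)=t^{\lambda_i}f_i(g)$. Thus $f=(f_1,\dots,f_d)$ is equivariant for
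a transitive action of $T$ on $(\CC^\times)^d$, and is therefore a locally
trivial fibration. The image of $\pi_1(C_w)$ under $f_*$ is
\[
\{\tfrac12(\lambda_1(a),\dots,\lambda_d(a)):a\in\bar K\}=\ZZ^d ,
\]
so the fibers of $f$ are connected. Up to a translation, the map
$C_w\to T/T_{w\theta}=\bar\h/\bar X$ is $f$ followed by the covering
$(\CC^\times)^d\cong\bar\h/\bar K\to\bar\h/\bar X$, whose group is
$\bar X/\bar K$. Parts 2) and 3) now follow from (F2). \qed

\section{The lattice $K_C$}\label{sec-K}

\subsection{The smallest $T$-leaf in $C$}
Write $\tau=\tau_m$, $\hs=\Ad_{\dot m}\theta$ and $C^\circ=C\cap BmB$. By
Proposition \ref{pr-product} and (F3), we have
$C\cap O_m\subset N\ct C_m\subset C^\circ\subset O_m$. Hence
\[
C^\circ=C\cap O_m=N\ct C_m\qquad\text{and}\qquad K_C=\tau_*\pi_1(C^\circ).
\]
The map $\tau$ is $N$-invariant on $C^\circ$. Since $C$ is normal, we have the
following criterion.
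\begin{enumerate}
\item[($*$)] Let $f\in\CC[C]$ restrict to a non-zero multiple of
$\tau^\lambda$ on $C^\circ$. Then $\lambda$ is even on $K_C$ if and only if
$f$ is a square in $\CC[C]$.
\end{enumerate}

For $g\in G$, let $A_g=\Ad_g\theta\in{\rm Aut}(\g)$ and $\z_g=\ker(1-A_g)$.
Identify the tangent space of $G$ at $g$ with $\g$ by right translation. The
tangent space $\mathcal T_gC$ is then $(1-A_g)\g=\z_g^\perp$. For $g\in C_m$,
(F1) and (F3) give $\mathcal T_gC_m=\mathcal T_gC\cap\fb$, so
\begin{equation}\label{eq-conormal}
(\mathcal T_gC_m)^\perp=\n+\z_g .
\end{equation}

\begin{lemma}\label{le-const}
For $\lambda\in X^*$ the following are equivalent:

1) $\lambda(K_C)=0$;

2) $\tau^\lambda$ is constant on $C_m$, or equivalently on $C^\circ$;

3) $\lambda^\#\in\z_g$ for all $g\in C_m$.
\end{lemma}

\begin{proof}
If 1) holds, $\tau^\lambda$ has regular roots of all orders on $C_m$, so it is
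constant. The converse is clear.

Assume 2). Let $g\in C_m$, and let $\xi\in\g$ represent the differential at
$g$ of $\log\tau^\lambda$, viewed as a function on $O_m$. Its behavior under
left multiplication by $B$ gives $\xi\in\lambda^\#+\n$. As $\tau$ is constant
on $gN_-$, we have $\xi\perp A_g\n_-$, that is, $A_g^{-1}\xi\in\fb_-$. By 2),
$\xi\perp\mathcal T_gC$, so $A_g\xi=\xi$. Hence
$\xi\in(\lambda^\#+\n)\cap\fb_-$, and $\lambda^\#=\xi\in\z_g$.

Finally, the differential of $\log\tau^\lambda$ on
$\mathcal T_gC_m\subset\fb$ is $\langle\lambda^\#,\cdot\rangle$. So 3) implies
2) by \eqref{eq-conormal}.
\end{proof}

\begin{lemma}\label{le-half}
Let $\fa\subset\h$ be spanned by elements $\lambda^\#$ with $\lambda\in X^*$
and $\lambda(K_C)=0$. Then $\sigma$ fixes $\fa$ pointwise and
$C_m\subset Z_G(\fa)\dot m$. For $g\in C_m$ and every weight space $\g_\mu$ of
$\fa$ with $\mu\ne0$,
\[
\dim(\g_\mu\cap\z_g)\ge\dim(\g_\mu\cap\n_-).
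\]
\end{lemma}

\begin{proof}
Let $g=nh\dot m\in C_m$ and $a\in\fa$. Lemma \ref{le-const} gives
$\Ad_n\sigma(a)=a$, so $\sigma(a)=a$ and $n$ centralizes $a$. Thus
$\mathcal T_gC_m\subset\g_0$, and $\g_\mu\subset\n+\z_g$ by
\eqref{eq-conormal}. Both summands are $\fa$-stable, so
$\g_\mu=(\g_\mu\cap\n)+(\g_\mu\cap\z_g)$.
\end{proof}

For $\alpha\in\Gamma$, let $P_\alpha\supset B$ be the corresponding minimal
parabolic subgroup. Let $p_\alpha:N\to\CC$ be the homomorphism that vanishes
on the unipotent radical of $P_\alpha$ and sends $x_\alpha(z)$ to $z$.

\begin{lemma}\label{le-J}
Every $\alpha\in J$ vanishes on $K_C$.
\end{lemma}

\begin{proof}
There is $c\ne0$ with $\hs(x_{-\alpha}(z))^{-1}=x_{-\alpha}(cz)$. For
$g=nh\dot m\in C_m$, we have $x_{-\alpha}(z)\ct g\in N\,q(z)\,h\dot m$, where
\[
q(z)=x_{-\alpha}(z)\,x_\alpha(p_\alpha(n))\,x_{-\alpha}(ch^{-\alpha}z).
\]
Since $m^{-1}\alpha=\theta\alpha>0$, the set $Bs_\alpha BmB=Bs_\alpha mB$ does
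not meet $C$. So $q(z)\in B$ for all $z$. Computed in $SL_2$, the lower left
entry of $q(z)$ is $z+ch^{-\alpha}z(1+p_\alpha(n)z)$. Hence $h^\alpha=-c$, and
$\tau^\alpha$ is constant on $C_m$.
\end{proof}

\subsection{Spherical classes}

\begin{lemma}\label{le-sph}
The class $C$ is spherical if and only if $C_m$ is a single $T$-orbit. If $C$
is not spherical, then $\dim C>l(m)+\rk K_C$.
\end{lemma}

\begin{proof}
By \eqref{eq-equiv}, every $T$-orbit in $C_m$ has dimension at least
$\rk(1-\sigma)$. If $C$ is spherical, this number is $\dim C_m$ by (F4), so
there is only one orbit. Conversely, a dense $T$-orbit in $C_m$ gives a dense
$B$-orbit in $C^\circ=N\ct C_m$.

By Lemma \ref{le-const}, the Lie algebra of the kernel of the $T$-action on
$C_m$ is the orthogonal complement of $K_C$. So the generic $T$-orbits in
$C_m$ have dimension $\rk K_C$, and the last statement follows.
\end{proof}

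For spherical $C$ we thus have $C_m\cong T/T_g=\h/\ee^{-1}(T_g)$, and up to a
translation $\tau$ is induced by $1-\sigma$. This proves 1) of Theorem
\ref{th-K}.

\subsection{Two lemmas on classical groups}
Let $G$ be $SL_n$, $Sp_{2n}$ or $Spin_{2n}$, and suppose that $r(C)$ is
defined. Let $V$ be the natural representation. Choose a basis
$e_1,\dots,e_d$ of weight vectors in which $B$ is upper triangular, and denote
the weights by $\varepsilon_1,\dots,\varepsilon_d$. Let $m_k$ be the
permutation $(1,d)(2,d-1)\cdots(k,d+1-k)$ of these weights.

\begin{lemma}\label{le-classical}
Let $C$ be non-spherical, with $\sigma=m_k$. Then $r(C)\ge k$. If $2k<d$, then
$r(C)=k$ if and only if $\varepsilon_j(K_C)=0$ for all $k<j\le d-k$.
\end{lemma}

\begin{proof}
Fix a matrix that induces $\theta$, and multiply it on the left by the matrix
of $g\in C$. This gives matrices $y_g$ that induce $A_g$ and are conjugate to
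each other. For $g\in C_m\subset B\dot m$, in blocks of sizes $k,d-2k,k$,
\[
y_g=\begin{pmatrix}*&*&*\\ *&D&0\\ F&0&0\end{pmatrix},
\]
with $F$ invertible and $D$ upper triangular. The diagonal entries $D_j$ of
$D$ are constant multiples of $\tau^{\varepsilon_j}(g)$. For a scalar $c\ne0$
we see that $\rk(y_g-c)\ge k$, and that equality forces $D=c$. So $r(C)\ge k$,
and if $r(C)=k$, the functions $\tau^{\varepsilon_j}$ are constant for
$k<j\le d-k$.

Conversely, suppose that these $\varepsilon_j$ vanish on $K_C$, and apply
Lemma \ref{le-half} to the span $\fa$ of the $\varepsilon_j^\#$. The matrix
$y_g$ commutes with $\fa$. So $y_g=y'\oplus D$, where $D$ is diagonal and $y'$
acts on the span $V'$ of the first $k$ and the last $k$ basis vectors. For
each $k<j\le d-k$, the map $\xi\mapsto\xi e_j$ identifies a weight space
$\g_\mu$ with $V'$, and $A_g$ with $D_j^{-1}y'$. This weight space meets
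$\n_-$ in dimension $k$. Hence $\dim\ker(y'-D_j)\ge k$.

If $D$ were not scalar, $y_g$ would therefore be semisimple with two
eigenvalues. Then $\z_g$ would be the fixed algebra of an involution, and $C$
would be spherical. So $D$ is a scalar $c$, and $\rk(y_g-c)=k$.
\end{proof}

\begin{lemma}\label{le-wall}
Let $G=Sp_{2n}$, $m=m_k$ and $r(C)=k\le n$. Then
$\lambda=\varepsilon_1+\dots+\varepsilon_k$ is even on $K_C$ if and only if
all Jordan blocks of $y$ with eigenvalue $1$ have odd size.
\end{lemma}

\begin{proof}
Replacing $C$ by $-C$ if necessary, we may assume $y=g\in C$. Let $\omega$ be
the symplectic form. The function
\[
f(g)=\det\big(\omega(e_i,ge_j)\big)_{i,j\le k}
=\det\big(\omega(e_i,(g-1)e_j)\big)_{i,j\le k}
\]
is a non-zero multiple of $\tau^{-\lambda}$ on $C^\circ$.

Fix $g\in C$. The form $\omega(\cdot,(g-1)\cdot)$, which is Wall's form of
$g$, descends to a non-degenerate bilinear form on the $k$-dimensional space
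$\bar V=V/\ker(g-1)$. Hence there is $\xi\in\bigwedge^k\bar V^*$ with
\[
f(s^{-1}gs)=\xi(se_1\wedge\dots\wedge se_k)^2,\qquad s\in G .
\]
So $f$ is a square on $C$ if and only if the centralizer $Z_G(g)$ fixes $\xi$,
that is, acts with determinant $1$ on $\ker(g-1)$.

Let $r_j$ be the number of Jordan blocks of size $j$ with eigenvalue $1$. The
centralizer of $g$ in the symplectic group of its generalized $1$-eigenspace
has reductive part
$\prod_{j\text{ odd}}Sp_{r_j}\times\prod_{j\text{ even}}O_{r_j}$, which acts
on $\ker(g-1)$ by the sum of the natural representations \cite[\S6.1]{CM}. The
determinant is thus trivial exactly when $r_j=0$ for all even $j$. Now apply
($*$).
\end{proof}

\section{Non-spherical twisted conjugacy classes}\label{sec-nonsph}

In this section $G$ is simply connected and $\theta$-simple, and $C$ is not
spherical.

\subsection{The simple coroots in $K_C$}
Assume that $m=w_0$, so that $\sigma=-\delta$. Set
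\[
S=\{\alpha\in\Gamma:\alpha^\vee\in K_C\}.
\]
By \eqref{eq-equiv}, $K_C$ contains $(1+\delta)Q^\vee$, so $S$ is
$\delta$-stable. The map used in the next proof is modeled on the braid group
action on $G^*$ of \cite{DKP}.

\begin{lemma}\label{le-braid}
If $I\subset\Gamma$ is $\delta$-stable, then $w_I(K_C)=K_C$.
\end{lemma}

\begin{proof}
Write $g\in C_m$ as $n'n_Ih\dot m$, with $n'$ in the unipotent radical and
$n_I\in N$ in the Levi factor of the standard parabolic subgroup of type $I$.
For $s=\dot w_In_I^{-1}$,
\[
s\ct g=(sn's^{-1})\cdot\Ad_{\dot w_Ih}(\hs(n_I))\cdot w_I(h)\,t\,\dot m,
\qquad t=\dot w_I\hs(\dot w_I)^{-1}\in T .
\]
The first two factors lie in $N$. So $g\mapsto s\ct g$ is a morphism
$C_m\to C_m$ that changes $\tau$ into $w_I(\tau)t$. Hence
$w_I(K_C)\subset K_C$, and equality holds because $w_I^2=1$.
\end{proof}

\begin{lemma}\label{le-rankone}
1) If $\alpha\in\Gamma\setminus S$, then $\z_g$ meets $E_{-\alpha}+\fb$ for
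every $g\in C_m$.

2) If $\lambda\in X^*$ is fixed by $\sigma$, and $\lambda(\alpha^\vee)=0$ for
all $\alpha\in S$, then $\lambda(K_C)=0$.
\end{lemma}

\begin{proof}
For $\alpha\in\Gamma$, define $c_\alpha\ne0$ by
$\hs(x_{-\alpha}(z))^{-1}=x_{\delta\alpha}(c_\alpha z)$. For
$g=nh\dot m\in C_m$,
\[
x_{-\alpha}(z)\ct g=x_{-\alpha}(z)\,n\,
x_{\delta\alpha}(c_\alpha h^{\delta\alpha}z)\,h\dot m .
\]
Put
\[
\varphi(z)=\begin{cases}1+p_\alpha(n)z&\text{if }\delta\alpha\ne\alpha,\\
1+p_\alpha(n)z+c_\alpha h^\alpha z^2&\text{if }\delta\alpha=\alpha.\end{cases}
\]
The Gauss decomposition in $SL_2$ shows that, when $\varphi(z)\neq0$, the
point $x_{-\alpha}(z)\ct g$ lies in $C^\circ$ and
\begin{equation}\label{eq-line}
\tau(x_{-\alpha}(z)\ct g)=\alpha^\vee(\varphi(z))^{-1}h .
\end{equation}
A small loop around a simple zero of $\varphi$ would give
$\alpha^\vee\in K_C$. So for $\alpha\notin S$ the following function on
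$B\dot m$ vanishes on $C_m$: it is $p_\alpha(n)$ if $\delta\alpha\ne\alpha$,
and $p_\alpha(n)^2-4c_\alpha h^\alpha$ if $\delta\alpha=\alpha$. In the second
case $p_\alpha(n)\ne0$ on $C_m$. In both cases the differential of this
function at $g\in C_m$ is non-zero on $E_\alpha$ and zero on the other
positive root vectors. Thus $(\mathcal T_gC_m)^\perp$ meets $E_{-\alpha}+\h$,
and 1) follows from \eqref{eq-conormal}.

For $\lambda$ as in 2), the function $\tau^\lambda$ is $B$-invariant on
$C^\circ$. Let $\alpha\in\Gamma$. If $\lambda(\alpha^\vee)\ne0$, then
$\alpha\notin S$ and $\delta\alpha\ne\alpha$, so $\varphi=1$. By
\eqref{eq-line}, $\tau^\lambda$ is in all cases constant on
$C^\circ\cap(P_\alpha\ct g)$ for $g\in C_m$. These sets cover $C^\circ$, so
$\tau^\lambda$ is a $P_\alpha$-invariant rational function on $C$. The groups
$P_\alpha$ generate $G$, so it is constant.
\end{proof}

The next proof borrows the idea of Galligo's theorem \cite{Ga} that generic
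initial ideals are Borel-fixed.

\begin{lemma}\label{le-bound}
If $\delta$ fixes $S$ pointwise, then
\[
2\le\dim C-l(w_0)-\rk(1-\sigma)\le|\Delta_S^+| .
\]
In particular, $S$ always has at least two elements.
\end{lemma}

\begin{proof}
The first inequality follows from (F4) and parity. For the second, grade $\g$
by the height of roots. For a subspace $\mathfrak v\subset\g$, let
$\ini(\mathfrak v)$ be the span of the lowest degree components of its
elements. It has the same dimension as $\mathfrak v$, and it does not change
when $\mathfrak v$ is conjugated by $N$.

Fix $g_0\in C$, let $j=\dim\z_{g_0}$, and let $\zeta$ span
$\bigwedge^j\z_{g_0}$. Let $\nu$ be the lowest degree that occurs in the
$G$-submodule of $\bigwedge^j\g$ generated by $\zeta$. For generic $s\in G$,
the degree $\nu$ component of $s\zeta$ is non-zero. It then spans
$\bigwedge^j\ini(\z_{s\ct g_0})$, and it is killed by $\n_-$ by the choice of
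$\nu$. So $\ini(\z_g)$ is $\n_-$-stable for generic $g\in C$, and hence for
some $g\in C_m$.

By 1) of Lemma \ref{le-rankone}, this subspace contains $E_{-\alpha}$ for all
$\alpha\in\Gamma\setminus S$. Being $\n_-$-stable, it contains $E_{-\beta}$
for every positive root $\beta\notin\Delta_S^+$. It also contains $\h^\sigma$,
by 2) of Lemma \ref{le-rankone} and Lemma \ref{le-const}. Therefore
$\dim\z_g\ge l(w_0)-|\Delta^+_S|+\dim\h^\sigma$, which is the second
inequality. The last statement holds because a $\delta$-stable set with at
most one element is fixed pointwise.
\end{proof}

\subsection{Proof of 2) of Theorem \ref{th-K} when $m_C=w_0$}\label{sub-w0}

\subsubsection*{Groups that are not simple}
We may write $G=H^n$, with $H$ simple and $n\ge2$, and
$\theta(g_1,\dots,g_n)=(g_2,\dots,g_n,\theta_0(g_1))$. As in
\cite[Lemma 7.1]{Lu},
\[
C=\{(g_1,\dots,g_n):g_1\cdots g_n\in C_0\}
\]
for a $\theta_0$-twisted class $C_0$ of $H$. Each projection
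${\rm pr}_i:C\to H$ is a trivial bundle with fiber $H^{n-2}\times C_0$. In
particular, $m=w_0$ always holds in this case.

Let $\omega_\alpha$ be the fundamental weights of $H$. The function
$\tau_{w_0}^{-\omega_\alpha}$ extends to a generalized minor on $H$, whose
divisor is a Schubert divisor $D_\alpha$ with multiplicity one. The divisors
${\rm pr}_i^{-1}(D_\alpha)$ of $C$ are reduced and irreducible. If they are
pairwise distinct, small loops around them show that $S=\Gamma$.

For $n\ge3$ they are distinct, because $C$ maps onto any product of two
factors. For $n=2$, suppose that
${\rm pr}_1^{-1}(D_\alpha)={\rm pr}_2^{-1}(D_\beta)$. Then
$D_\alpha=cD_\beta^{-1}$ for all $c\in C_0$, so $D_\alpha$ is stable under
left translation by the connected normal subgroup generated by $C_0C_0^{-1}$.
This subgroup must be trivial. Then $C_0$ is a point, and
$C\cong(H\times H)/H$ is spherical, a contradiction. Thus $K_C=Q^\vee$.

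\subsubsection*{The possibilities for simple groups}
Let $G$ be simple. Let $\alpha\in S$, and let $\beta$ be a neighbor of
$\alpha$. Suppose that the $\delta$-orbit $I$ of $\beta$ consists of mutually
orthogonal roots and contains no other neighbor of $\alpha$. By Lemma
\ref{le-braid},
\[
\beta(\alpha^\vee)\beta^\vee=\alpha^\vee-w_I(\alpha^\vee)\in K_C .
\]
So $\beta\in S$ if $\beta(\alpha^\vee)=-1$. The same holds if
$\beta(\alpha^\vee)=-3$, since then $\delta=1$ and $2\beta^\vee\in K_C$. We
apply this rule to each diagram, using $|S|\ge2$.

If $\delta=1$, then $S=\Gamma$ in types $A$, $D$, $E$ and $G_2$. In types $B$,
$C$ and $F_4$, the set $S$ is $\Gamma$ or the set of short simple roots. The
latter has one element in type $B_n$ ($n\geq2$), and so is excluded there.

If $\delta\ne1$ and the type is not $A_{2k}$, then either $S$ contains a root
not fixed by $\delta$, and $S=\Gamma$, or $S$ is the set $\Gamma^\delta$ of
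fixed roots. The latter has one element for $A_{2k-1}$ and for $\delta$ of
order $3$. In type $A_{2k}$, either $S$ contains $\alpha_k$, and $S=\Gamma$,
or $S=\Gamma\setminus\{\alpha_k,\alpha_{k+1}\}$.

So $K_C=Q^\vee$, unless we are in one of the following situations.
\begin{center}
\begin{tabular}{lll}
type & $S$ & $K_C$\\ \hline
$A_{2k}$, $\delta\ne1$ & $\Gamma\setminus\{\alpha_k,\alpha_{k+1}\}$ &
$\{a\in Q^\vee:a_{k+1}=0\}$\\
$D_n$, $E_6$, $\delta$ of order $2$ & $\Gamma^\delta$ &
$\{a\in Q^\vee:\delta a=a\}$\\
$C_n$ ($n\ge3$), $F_4$ & short simple roots & $Q^\vee_{\rm sh}$
\end{tabular}
\end{center}
Here $Q^\vee_{\rm sh}$ is spanned by the coroots of the short roots. In the
first two rows, the stated lattice is spanned by $(1+\delta)Q^\vee$ and the
coroots of $S$, and it contains $K_C$ by 2) of Lemma \ref{le-rankone}. In the
last row, $K_C$ is $W$-stable by Lemma \ref{le-braid}, so it contains
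$Q^\vee_{\rm sh}$. Every non-zero class in $Q^\vee/Q^\vee_{\rm sh}$ contains
the coroot of a long root, so $K_C$ cannot be larger. It remains to decide
which classes occur in each row.

\subsubsection*{Types $A_{2k}$ and $D_n$}
When $\delta$ has order $2$, we have $\sigma=m_k$ and $\sigma=m_{n-1}$
respectively. By the table and Lemma \ref{le-classical}, $K_C\ne Q^\vee$ if
and only if $r(C)=k$, respectively $r(C)=n-1$. These are cases (a) and (c).
The same lemma gives $r(C)\ge k$ for $SL_{2k}$ with $\theta={\rm Id}$, and
$r(C)\ge n$ for $Spin_{2n}$ with $\delta=1$. So no other class with $m=w_0$
falls under (a) or (c).

\subsubsection*{Type $E_6$}
Here $\delta\ne1$ means $\theta={\rm Id}$, and then $l(w_0)=36$ and
$\rk(1-\sigma)=4$. If $S=\Gamma^\delta$, then $|\Delta_S^+|=3$, and Lemma
\ref{le-bound} and parity give $\dim C=42$. Conversely, if $\dim C=42$, then
$\rk K_C<6$ by Lemma \ref{le-sph}, so $K_C\ne Q^\vee$. This is case (d).

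\subsubsection*{Type $C_n$}
The lattice $Q^\vee_{\rm sh}$ consists of the $a\in\ZZ^n$ with even coordinate
sum. By Lemma \ref{le-wall}, case (b) follows once we show that
$\alpha_n\notin S$ implies $r(C)=n$.

Use the basis of $V$ formed by $e_1,\dots,e_n$ followed by the dual weight
vectors. An element of $C_m$ has the form
\[
g=\begin{pmatrix}RF^{-1}&-F^t\\F^{-1}&0\end{pmatrix},\qquad R=R^t .
\]
Conjugation by ${\rm diag}(s,(s^t)^{-1})$ changes $(R,F)$ into
$(sRs^t,sFs^t)$, and for generic $s\in GL_n$ the result lies in $C^\circ$.

Let $f_i$ be the leading principal $i\times i$ minor of the lower left block.
It is a multiple of $\tau^{-(\varepsilon_1+\dots+\varepsilon_i)}$ on
$C^\circ$, and $C^\circ$ is defined in $C$ by $f_1\cdots f_n\ne0$. Conjugating
a matrix of the above form by $x_{-\alpha_n}(z)$ leaves $f_1,\dots,f_{n-1}$
unchanged and multiplies $f_n$ by
\[
1+R_{nn}z+F_{nn}^2z^2 .
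\]
If $\alpha_n\notin S$ and the matrix lies in $C^\circ$, this polynomial has no
simple zero, so $R_{nn}^2=4F_{nn}^2$. Letting $s$ vary, we get
$(xRx^t)^2=4(xFx^t)^2$ for all row vectors $x$. Hence $R=\epsilon(F+F^t)$ with
$\epsilon=\pm1$. The first block row of $g-\epsilon$ is then $\epsilon F^t$
times the second. So $r(C)=n$.

\subsubsection*{Type $F_4$}
If $K_C\ne Q^\vee$, then Lemma \ref{le-bound} and parity give $\dim C=30$. Let
$su$ be the Jordan decomposition of an element whose class has dimension $30$.
The centralizer $Z_G(s)$ has at least $18$ roots, so it has type $B_3$, $C_3$,
$A_1C_3$, $B_4$ or $F_4$. By the tables of unipotent classes \cite{CM}, $u$ is
respectively trivial, trivial, regular in $A_1$, a short root element, or of
type $A_2$ or $\tilde A_2$.

The classes of dimension $30$ are therefore those of $\gamma^\vee(a)$ with
$a^2\ne1$, of $\gamma^\vee(-1)x_\gamma(1)$, and the two unipotent classes just
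named, where $\gamma$ is a long or a short root. Equivalently, they are the
classes of the regular elements with eigenvalue $1$ in the two subgroups
$SL_3$ given by the long and by the short simple roots. We call them long and
short accordingly.

Let $\psi$ be the highest root, and let
$f(g)=\langle E_\psi,\Ad_gE_\psi\rangle$. On $Bw_0B$ this is a non-zero
multiple of $\tau^{-\psi}$. The weight $\psi$ is even on $Q^\vee_{\rm sh}$ but
not on $Q^\vee$. So by ($*$), $K_C\ne Q^\vee$ if and only if $f$ is a square
on $C$.

Let $C$ be long. It contains a regular class $C'$ of a long root subgroup
$SL_3$ with highest root $\psi$. The class $C'$ has dimension $6$, so it is
not spherical, and $K_{C'}$ is the whole coroot lattice of $SL_3$ by the case
$A_2$. As $\psi$ is not even on this lattice, $f$ is not a square on $C'$.
Hence it is not a square on $C$.

Let $C$ be short, and let $\gamma$ be a short root. Then $C$ lies in the
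closure of the set of conjugates of $\gamma^\vee(\CC^\times)$. Let
$\g=\bigoplus_{j=-2}^2\g_j$ be the grading by $\ad\gamma^\vee$. For
$\eta=\sum\eta_j$ in the orbit $\Ad_GE_\psi$, put
$q_j=\langle\eta_j,\eta_{-j}\rangle$. We claim that
\begin{equation}\label{eq-q}
q_0+2q_1+2q_2=0,\qquad q_0-2q_1+2q_2=0,\qquad
2q_1+8q_2=c\langle\gamma^\vee,\eta\rangle^2
\end{equation}
for a constant $c$. The first equation says that $\langle\eta,\eta\rangle=0$.
The third follows from the identity
$(\ad\eta)^2\xi=c\langle\eta,\xi\rangle\eta$, valid on this orbit, and from
$\langle\eta,(\ad\gamma^\vee)^2\eta\rangle
=\langle\gamma^\vee,(\ad\eta)^2\gamma^\vee\rangle$. The second says that $f$
vanishes on the class $F_4/Spin_9$ of $\gamma^\vee(-1)$. This holds because
$f$ is a $B$-eigenfunction of weight $2\psi$, whereas all highest weights in
$\CC[F_4/Spin_9]$ are multiples of the highest short root \cite{Kr}.

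Let $g=s^{-1}\gamma^\vee(a)s$ and $\eta=\Ad_sE_\psi$. By \eqref{eq-q},
\[
f(g)=q_0+(a+a^{-1})q_1+(a^2+a^{-2})q_2
=\tfrac c8\,(a-a^{-1})^2\langle\gamma^\vee,\eta\rangle^2 .
\]
To see that the square root is regular, define
\[
\chi(g)=7\tr_{26}(gE_\psi)-\tr_{52}(gE_\psi),\qquad g\in G,
\]
with traces taken in the representations of dimension $26$ and $52$. In these
representations, the eigenvalues $\pm1$ and $\pm2$ of $\gamma^\vee$ have
multiplicities $8,1$ and $8,7$ respectively. So the linear form
$\xi\mapsto7\tr_{26}(\gamma^\vee(a)\xi)-\tr_{52}(\gamma^\vee(a)\xi)$ takes the
value $48(a-a^{-1})$ at $\xi=\gamma^\vee$. It is invariant under the
centralizer of $\gamma^\vee$, whose center is one-dimensional, so it is a
multiple of $\langle\gamma^\vee,\cdot\rangle$. Thus
\[
\chi(s^{-1}\gamma^\vee(a)s)=48(a-a^{-1})
\langle\gamma^\vee,\eta\rangle/\langle\gamma^\vee,\gamma^\vee\rangle .
\]
Hence $f$ is a fixed multiple of $\chi^2$ on all conjugates of
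$\gamma^\vee(\CC^\times)$, and therefore on $C$. This is case (e). \qed

\subsection{Proof of 2) of Theorem \ref{th-K} when $m_C\ne w_0$}
By \S\ref{sub-w0}, $G$ is simple. We reduce to the previous case in a Levi
subgroup. Let $\Psi$ be the set of roots orthogonal to $J$. Let $M\supset T$
be the Levi subgroup with root system $\Psi$, let $\fm$ be its Lie algebra,
and let $M'$ be its derived group, which is simply connected. Lemmas
\ref{le-half} and \ref{le-J} give $C_m\subset M\dot m$. By (F5), $\sigma$ acts
on $\Psi$ as $-\delta$, so it sends the positive roots of $\Psi$ to negative
ones.

Choose $\dot m$ so that $C_m$ contains a point $g_0=n_0\dot m$ with
$n_0\in N\cap M$. Let $\dot v\in M'$ represent the longest element $v$ of the
Weyl group of $M'$, and put $q=\dot v^{-1}\dot m$. Then
$\vartheta=\Ad_q\theta$ preserves $M'$, $B\cap M'$ and $T\cap M'$. Let $C'$ be
the $\vartheta$-twisted class of $n_0\dot v$ in $M'$. We have $m_{C'}=v$,
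$v\vartheta=\sigma$, and
\[
M'\ct g_0=C'q,\qquad C_m\cap(M'\ct g_0)=C'_vq .
\]
Together with Lemma \ref{le-J}, this gives
\begin{equation}\label{eq-sandwich}
K_{C'}\subset K_C\subset\{a\in Q^\vee:\alpha(a)=0\text{ for all }
\alpha\in J\}.
\end{equation}

We claim that $C'$ is not spherical. For $g\in C\cap M\dot m$, the
automorphism $A_g$ preserves $\fm$ and $\fm^\perp$, so
$\mathcal T_gC\cap\fm=(1-A_g)\fm$. Hence the $M$-orbits are open in
$C\cap M\dot m$, and the connected set $C_m$ lies in $M\ct g_0$. As $M=TM'$,
we get $C_m=T\ct(C'_vq)$. The claim follows from Lemma \ref{le-sph}.

All classes in $SL_2$ are spherical. So it is impossible that the positive
roots of $\Psi$ are mutually orthogonal and all fixed by $\delta$. The sets
$J$ allowed by (F5) are listed in \cite[\S3]{CLT} and
\cite[Proposition 3.7]{Lu-dim}. (For outer $E_6$, the set given by (F5) is
$\{\alpha_2,\dots,\alpha_5\}$.) This rules out the following ones:
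\begin{itemize}
\item $J=\Gamma$, and the non-empty sets for outer $A_n$ and outer $E_6$, for
which $\Psi$ is empty;
\item the alternating sets $\{\alpha_1,\alpha_3,\dots\}$ in types $B$, $C$,
$D$, with or without a tail, for which $\Psi$ consists of roots
$\pm(\varepsilon_{2i-1}+\varepsilon_{2i})$, up to a diagram automorphism;
\item the sets of type $A_3,A_5$ in $E_6$, of type $D_4,D_4A_1,D_6$ in $E_7$,
of type $D_6,E_7$ in $E_8$, of type $B_3,C_3$ in $F_4$, and of type $A_1$ in
$G_2$;
\item the sets in the first four rows below, with smaller $k$.
\end{itemize}
The remaining ones are these.
\begin{center}
\begin{tabular}{lll}
$G$ & $J$ & $\Psi$\\ \hline
$SL_n$, $\theta={\rm Id}$ & $\{\alpha_{k+1},\dots,\alpha_{n-k-1}\}$,
$2\le k\le n/2-1$ & $A_{2k-1}$\\
$C_n$ & $\{\alpha_{k+1},\dots,\alpha_n\}$, $2\le k<n$ & $C_k$\\
$B_n$ & $\{\alpha_{k+1},\dots,\alpha_n\}$, $2\le k<n$ & $B_k$\\
$D_n$ & $\{\alpha_{k+1},\dots,\alpha_n\}$, $3\le k\le n-2$ & $D_k$\\
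$E_7$ & $\{\alpha_2,\alpha_5,\alpha_7\}$ & $D_4$\\
$E_8$ & $\{\alpha_2,\alpha_3,\alpha_4,\alpha_5\}$ & $D_4$\\
$F_4$ & $\{\alpha_2,\alpha_3\}$ & $B_2$\\
$D_4$, triality & $\{\alpha_2\}$ & $3A_1$
\end{tabular}
\end{center}
In the last row $\vartheta$ permutes the three factors cyclically. In all rows
but the first and the last, $\sigma=-1$ on $\Psi$. So by \S\ref{sub-w0},
$K_{C'}$ is the whole coroot lattice of $\Psi$ in every row but the second.

In the last six rows, $\Psi$ has rank $|\Gamma|-|J|$. Since $M'$ is simply
connected, the two ends of \eqref{eq-sandwich} coincide, and $K_C$ is given by
the general formula. These classes are not among the exceptions. In type $D_n$,
Lemmas \ref{le-J} and \ref{le-classical} give $r(C)=k\le n-2$. In type $F_4$,
$\dim C_m\le4+2$ and $l(m)=20$, so $\dim C<30$.

In the first row, $m=m_k$ and $r(C)=k$ by \cite[Corollary 4.3]{CLT}. By Lemma
\ref{le-classical}, $K_C$ lies in
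$\{a\in Q^\vee:a_{k+1}=\dots=a_{n-k}=0\}=K_{C'}$. This is case (a).

In the second row, $r(C)=k$ by Lemmas \ref{le-J} and \ref{le-classical}. By
\S\ref{sub-w0} and \eqref{eq-sandwich}, $K_C$ lies in $\ZZ^k\times\{0\}$ and
contains all its vectors with even coordinate sum. Lemma \ref{le-wall} decides
between the two possibilities, and gives case (b). \qed

\section{Arbitrary $G$ and $\theta$}\label{sec-arb}

Let $P^\vee$ be the coweight lattice. Together with Theorem \ref{th-K}, the
next statement gives $K_C$ for every $G$.

\begin{proposition}\label{pr-isogeny}
1) Let $C^1,\dots,C^p$ be the images of $C$ in the $\theta$-simple factors of
the adjoint group of $G$. Then
$K_C=X_*\cap(K_{C^1}\oplus\dots\oplus K_{C^p})$.

2) Let $G$ be simply connected and $\theta$-simple, let $C$ be non-spherical,
and let $\bar C$ be its image in the adjoint group. Then $K_{\bar C}=K_C$ in
cases {\rm(b)} and {\rm(e)}. In all other cases,
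\[
K_{\bar C}=\{a\in P^\vee\cap\QQ K_C:\ \ee(a)\,C=C\}.
\]
\end{proposition}

\begin{proof}
For any $G$, let $\bar C$ be the image of $C$ in the adjoint group. Its
preimage in $G$ is a finite disjoint union of open and closed classes $zC$,
with $z$ central. So $C_m\to\bar C_m$ is a connected covering. A loop in
$\bar C_m$ with image $a\in P^\vee$ under $\tau_*$ lifts to a path from a
point $g$ to $\ee(a)g$. Hence
\[
K_C=X_*\cap K_{\bar C}\qquad\text{and}\qquad
\ee(K_{\bar C})=\{z\in Z(G):zC=C\}.
\]
As $\bar C=C^1\times\dots\times C^p$, this proves 1).

It also proves the formula in 2) whenever $K_C=Q^\vee\cap\QQ K_C$, which holds
outside cases (b) and (e). In case (e) the center is trivial. In case (b),
$-C=C$ would force both $1$ and $-1$ to have $n$-dimensional eigenspaces, and
$C$ would be spherical.
\end{proof}

Finally, any automorphism of $G$ can be written as $\theta=\Ad_{g_0}\theta'$,
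where $\theta'$ preserves $B$ and $T$ and is trivial if $\theta$ is inner.
Right translation by $g_0$ is a $T$-equivariant Poisson isomorphism
$(G,\pth)\to(G,\pi_{\theta'})$ \cite[Remark 2.3]{Lu}. So the leaves of $\pth$
are the translates by $g_0^{-1}$ of those found above for $\pi_{\theta'}$.

\section{Examples}\label{sec-ex}

\subsection{The group $SL_n$}

\begin{example}
Let $C$ be a conjugacy class in $SL_n$, let $r=r(C)$, and let $w\le m_C$. Form
a graph on $\{1,\dots,n\}$ with the following edges.
\begin{itemize}
\item Join the two indices exchanged by each transposition $s_{\beta_j}$ of a
saturated chain from $w$ to $m_C$.
\item If $C$ is spherical, join $i$ to $n+1-i$ for $i\le r$.
\item If $C$ is not spherical, join any two indices outside
$\{i:r<i\le n-r\}$.
\end{itemize}
The lattice $K_{C,w}$ is spanned by the coroots of the edges. For
non-spherical $C$ this is Theorem \ref{th-K}, and for spherical $C$ it follows
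from the parametrization of $C_m$ in \cite[Example 5.7]{Lu}. The components of
the graph are $w$-stable. Let $b$ be the number of components on which all
cycles of $w$ have even length. \emph{Then the intersection of $C$ with a
$G^*$-orbit in $BwB_-$ consists of $2^b$ symplectic leaves if $w$ has a cycle
of odd length, and of $2^{b-1}$ leaves otherwise.}

Indeed, dualizing 3) of Theorem \ref{th-leaves}, this number is the order of
the image of $\Lambda_{C,w}$ in $X^*/2X^*=\mathbb F_2^n/(1,\dots,1)$. An
element of $\Lambda_{C,w}$ is represented by $\lambda\in\ZZ^n$, of constant
parity on each component, with $\lambda_i+\lambda_{w(i)}$ independent of $i$.
This constant is even, so we may take it to be $0$. Then $\lambda$ vanishes on
the odd cycles of $w$ and alternates on the even ones. This allows $2^b$
parity patterns, and $(1,\dots,1)$ is one of them exactly when $w$ has no odd
cycle.

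For the transvections in $SL_3$ and $w=w_0$, we recover the two points found
in \cite[\S2.3]{EL}.
\end{example}

\begin{example}
Let $n\ge3$ and $\theta(g)=\dot w_0^{-1}(g^t)^{-1}\dot w_0$. The map
$g\mapsto g\dot w_0^{-1}$ takes twisted classes to $SL_n$-congruence classes
of bilinear forms. It takes the $G^*$-orbit $N\dot w_0$ to the space $N$ of
Stokes matrices. None of the exceptions (a)--(e) occurs. So the Stokes
matrices in a given congruence class form a finite set if the class is
spherical, and a connected manifold, possibly empty, otherwise.
\end{example}

\subsection{The Drinfeld double}
Let $G$ be simple and simply connected, and let $(G\times G,\Pi_{\rm st})$ be
the Drinfeld double of the standard Poisson Lie group $G$. By
\cite[Corollary 7.7]{Lu}, its $T$-leaves are the varieties
\[
G_C^{u,v}=\{(k_1,k_2)\in BuB\times B_-vB_-:\ k_1k_2^{-1}\in C\},
\]
for $u,v\in W$ and conjugacy classes $C$ of $G$. For central $C$ these are
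double Bruhat cells, and their leaves are given in \cite{KZ}. Define
$h_u(k_1)$ and $h'_v(k_2)$ in $T$ by $k_1\in N\dot u\,h_u(k_1)N$ and
$k_2\in N_-\dot v\,h'_v(k_2)N_-$, and let
$T_{u,v}=\{u^{-1}(t)\,v^{-1}(t)^{-1}:t\in T\}$.

\begin{corollary}
If $C$ is not central, the symplectic leaves of $\Pi_{\rm st}$ in $G^{u,v}_C$
are exactly the fibers of the map
\[
G^{u,v}_C\longrightarrow T/T_{u,v},\qquad
(k_1,k_2)\longmapsto h_u(k_1)\,h'_v(k_2)\,T_{u,v}.
\]
\end{corollary}

\begin{proof}
Let $\theta$ exchange the factors of $G\times G$. By
\cite[Proposition 7.6]{Lu}, the map
$(g_1,g_2)\mapsto(g_1\dot w_0^{-1},g_2^{-1}\dot w_0^{-1})$ takes $\pth$ to
$\Pi_{\rm st}$. It takes $\tilde C_w$ to $G_C^{u,v}$, where
$\tilde C=\{(g_1,g_2):g_1g_2\in C\}$ and $w=(uw_0,w_0v^{-1})$. The class
$\tilde C$ is not spherical and meets the open $(B\times B)$-double coset
\cite[Lemmas 7.2 and 7.4]{Lu}. By Corollary \ref{co-conn}, the leaves in
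$\tilde C_w$ are the fibers of $\tau_w$ modulo $(T\times T)_{w\theta}$.

If $\tau_w(g_1,g_2)=(h_1,h_2)$, then $h_u(k_1)h_v'(k_2)$ is a constant
multiple of $u^{-1}(h_1)\,w_0(h_2)^{-1}$. The preimage of $T_{u,v}$ under this
homomorphism $T\times T\to T$ is $(T\times T)_{w\theta}$, and the statement
follows.
\end{proof}

\end{document}
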